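# Two-Loop Electric and Weak Electric Dipole Form Factors in the Alignment Limit of a General Two Higgs Doublet Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the two-loop electric and weak electric dipole form factors of the $\tau$ lepton and the $c$ quark, at arbitrary momentum transfer, in the alignment limit of the general two-Higgs-doublet model (2HDM). The result is complete to first order in the light-fermion Yukawa couplings, an order at which the one-loop form factors vanish. It is gauge invariant even for an off-shell $\gamma$ or $Z$. The known electric dipole moment is recovered at $q^2=0$. For the weak moment of the $\tau$ the static limit is not sufficient: neutral and charged exchanges largely cancel, and the absorptive part on the $Z$ peak can be comparable with what remains.

## I. Introduction

A second scalar doublet brings new CP-violating phases into the Standard Model. These induce electric and weak electric dipole form factors for quarks and leptons, which can be searched for in $e^+e^-$ collisions. Gómez Dumm and González-Sprinberg [1] computed them at one loop in the most general 2HDM, extending earlier work on the top quark [2]. Later analyses of the $\tau$ form factors are also at one loop [3–5]. The weak moment has drawn renewed attention in view of future $Z$ factories [6].

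For the $\tau$ and the $c$ quark, only one of the contributions found in Ref. [1] is linear in the light Yukawa couplings. It requires the Higgs boson to mix with the second doublet. The LHC data favour the alignment limit, where this mixing is absent. The linear term then starts at two loops, through the mechanism of Barr and Zee [7].

Two-loop results are available for a photon at $q^2=0$ [7–10], and the complete electron electric dipole moment (EDM) in the general 2HDM was given by Altmannshofer *et al.* [11]. For heavy scalars, the logarithmic terms can be studied with effective field theory [12–14]. To our knowledge there is no two-loop calculation in the 2HDM of the weak electric dipole moment, or of either form factor at $q^2\ne0$.

Here we carry out this calculation in the alignment limit, for arbitrary $q^2$ and with the full dependence on the heavy masses. As in Refs. [7,9], we first evaluate a one-loop vertex with one scalar and two gauge bosons, and then attach it to the fermion line. Such vertices have been studied in connection with charged Higgs decays [15]. We need them with all legs off shell, where they have three relevant Lorentz structures. Only one of these enters the static EDM.

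Section II defines the model. Section III gives the form factors, their limits and the comparison with earlier work, and Section IV our conclusions. The derivations are in three appendices.

## II. Model

We use the basis in which only one doublet has a vacuum expectation value,

$$
\Phi_1=\begin{pmatrix}G^+\\ (v+h+iG^0)/\sqrt2\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}H^+\\ (H+iA)/\sqrt2\end{pmatrix}. \tag{1}
$$

Apart from terms in $|\Phi_1|^2$, $|\Phi_1|^4$ and $|\Phi_2|^4$, the potential is

$$
\begin{aligned}
\mathcal V={}&Y_2|\Phi_2|^2+Z_3|\Phi_1|^2|\Phi_2|^2+Z_4|\Phi_1^\dagger\Phi_2|^2\\
&+\Big\{\tfrac12Z_5(\Phi_1^\dagger\Phi_2)^2+\big(Y_3+Z_6|\Phi_1|^2+Z_7|\Phi_2|^2\big)\Phi_1^\dagger\Phi_2+{\rm h.c.}\Big\}.
\end{aligned} \tag{2}
$$

We choose the phase of $\Phi_2$ so that $Z_5$ is real. Alignment is defined by the conditions

$$
\langle\Phi_2\rangle=0,\qquad \Sigma_{hH}(m_h^2)=\Sigma_{hA}(m_h^2)=0 \tag{3}
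$$

on the tadpole and the mixing self-energies. Thus $Y_3$ and $Z_6$ vanish at tree level and act only as counterterms. The masses $m_\pm^2=Y_2+Z_3v^2/2$ and $m_{H,A}^2=m_\pm^2+(Z_4\pm Z_5)v^2/2$ are taken to exceed $m_h^2$.

Let $S=H,A$, let $S'$ be the other of these two fields, and put $\omega_H=1$, $\omega_A=i$. In terms of the complex parameters $\xi_f$ of Ref. [1], the relevant Yukawa couplings are

$$
\begin{aligned}
-\mathcal L_Y={}&\frac{\xi_\tau m_\tau}{v}\Big(\sum_S\omega_SS\,\bar\tau_L\tau_R+\sqrt2H^+\bar\nu_L\tau_R\Big)\\
&+\sum_{f=c,t}\frac{\xi_fm_f}{v}\Big(\sum_S\omega_S^*S\,\bar f_Lf_R-\sqrt2H^-\bar f'_Lf_R\Big)+{\rm h.c.},
\end{aligned} \tag{4}
$$

where $f'$ is the isospin partner of $f$. We set the CKM matrix to unity. We keep $m_t$ and $\xi_t$ exactly, and work to first order in all other Yukawa couplings, including the flavour-changing ones.

The covariant derivative is $\partial+i\sum_{B=\gamma,Z}g^BB+\frac{ig}{\sqrt2}(W^+T^++W^-T^-)$, with

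$$
g^\gamma=eQ,\qquad g^Z=\frac{g}{\cos\theta_W}\,(T_3-Q\sin^2\theta_W). \tag{5}
$$

The values of $g^B$ for $f_L$ and $f_R$ are called $L_f^B$ and $R_f^B$, and we define $v_f^B=(L_f^B+R_f^B)/2$ and $a_f^B=(L_f^B-R_f^B)/2$. Its values for the upper and lower components of a scalar doublet are called $g_+^B$ and $g_0^B$. They satisfy $g_0^B=-2a_t^B$, $g_+^B=R_t^B-L_b^B$ and $(g_0^Z)^2=m_Z^2/v^2$.

## III. Analytical results and estimates for the dipole form factors

We normalise the form factor $d_f^B(s)$, $s=q^2$, so that a constant value corresponds to the interaction $-\frac i2d_f^B\,\bar f\sigma^{\mu\nu}\gamma_5f\,B_{\mu\nu}$. It is the quantity $eF_E^{B,f}$ of Ref. [1].

Appendix A shows that $d_f^\gamma(s)$ and $d_f^Z(s)$ are gauge invariant observables for every $s$, and that in the Landau gauge they come from two kinds of diagrams. In both, the $f$ line absorbs a scalar of momentum $p$ and a gauge boson $V$ of momentum $k$, with $p+k=q$. These are either $S$ and $V=\gamma,Z$, or $H^\pm$ and $V=W$.

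- **(a)** The scalar, $V$ and $B$ are attached to a closed loop of $t,b$ quarks or of $\Phi_2$ fields.
- **(b)** The closed loop converts the scalar into $G^\pm$ or $h$, which meets $V$ and $B$ at a tree-level vertex.

Their sum defines a vertex $T^{\mu\nu}$, where $\mu$ belongs to $B$ and $\nu$ to $V$. Terms in $q^\mu$ or $k^\nu$ do not contribute, so we may write

$$
T=T_RE_R+T_LE_L+T_\eta\,\eta,\qquad
E_{R,L}^{\mu\nu}=\tfrac18{\rm tr}\big(P_{R,L}[\not q,\gamma^\mu][\not k,\gamma^\nu]\big), \tag{6}
$$

with $\eta^{\mu\nu}$ the metric. A bar on a tensor will denote the exchange $E_R\leftrightarrow E_L$, while $\bar x=1-x$ for a number.

For three masses $(m_0,m_1,m_2)$ we define

$$
\begin{gathered}
\langle N\rangle=\int_0^1dx_0\,dx_1\,dx_2\,\delta\Big(1-\sum x_i\Big)\frac N\Delta,\\
\Delta=\sum x_im_i^2-x_1x_2s-x_0x_1p^2-x_0x_2k^2-i0 .
\end{gathered} \tag{7}
$$

We also need the subtracted scalar two-point function

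$$
\mathcal B(m_0,m_1;m)=\frac{B_0(p^2)-B_0(m^2)}{p^2-m^2}
=\int_{(m_0+m_1)^2}^\infty\frac{d\mu^2\,\lambda^{1/2}(\mu^2,m_0^2,m_1^2)}{\mu^2(\mu^2-m^2)(\mu^2-p^2)}, \tag{8}
$$

where $\lambda$ is the Källén function. All vertices are built from $\mathcal B$ and four tensors, whose arguments are $(m_0,m_1,m_2)$:

$$
\begin{aligned}
\rho_0&=\big\langle x_0x_1(E_R+E_L)-x_0E_R+(2x_1\bar x_1s-m_1^2)\,\eta\big\rangle,\\
\rho_1&=\big\langle x_0x_1(E_R+E_L)-x_1E_R+(x_1(1-2x_1)s+x_0k^2-m_1^2)\,\eta\big\rangle,\\
\rho_2&=\big\langle -x_2E_R+(m_1^2-x_1s-x_0k^2)\,\eta\big\rangle,\\
\sigma&=\big\langle 2x_0x_1(E_R+E_L)+2x_1(m_2^2-m_1^2+(1-2x_1)s)\,\eta\big\rangle .
\end{aligned} \tag{9}
$$

The quark loops give the following kernels, with all three masses equal to $m_t$ in $U_v$ and $U_a$:

$$
\begin{aligned}
U^{BV}&=v_t^Bv_t^V\,U_v+a_t^Ba_t^V\,U_a\qquad(V=\gamma,Z),\\
U_v&=\rho_0+\rho_1+\rho_2+m_t^2\langle\eta\rangle,\\
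U_a&=\rho_0+\rho_1-\rho_2-m_t^2\langle\eta\rangle+2(4m_t^2-m_h^2)\,\mathcal B(m_t,m_t;m_h)\,\eta,\\
U^{BW}&=L_b^B\rho_0(m_t,0,0)+L_t^B\rho_1(0,m_t,m_t)+R_t^B\rho_2(0,m_t,m_t)\\
&\quad+2a_t^Bm_t^2\,\mathcal B(m_t,0;0)\,\eta .
\end{aligned} \tag{10}
$$

The scalar loops give

$$
\begin{aligned}
P_S^{BV}={}&2g_+^Bg_+^V\sigma(m_\pm,m_\pm,m_\pm)+g_0^Bg_0^V\Big\{4(m_\pm^2-Y_2)\,\mathcal B(m_\pm,m_\pm;m_h)\,\eta\\
&+\sum_{\phi=H,A}(1+2\delta_{\phi S})\big[\sigma(m_\phi,m_\phi,m_{\phi'})+2(m_\phi^2-Y_2)\,\mathcal B(m_\phi,m_\phi;m_h)\,\eta\big]\Big\},\\
P_S^{BW}={}&g_+^B\sigma(m_S,m_\pm,m_\pm)+g_0^B\big\{\sigma(m_\pm,m_S,m_{S'})+2(m_S^2-m_\pm^2)\,\mathcal B(m_S,m_\pm;0)\,\eta\big\}.
\end{aligned} \tag{11}
$$

The second loop integration is a linear operation $\mathcal O_{SV}[T]$, given as a finite Feynman-parameter integral in Eqs. (C4)–(C6). Put $\mathcal N_f=3m_t^2m_f/(128\pi^4v^2)$, and let the sums run over $S=H,A$ and $V=\gamma,Z$. Our main result is

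$$
\begin{aligned}
d_\tau^B(s)={}&\mathcal N_\tau\,{\rm Im}(\xi_\tau\xi_t)\Big\{4\sum_{S,V}v_\tau^V\mathcal O_{SV}[U^{BV}]-g^2\mathcal O_{\pm W}[U^{BW}]\Big\}\\
&+4\mathcal N_\tau\,{\rm Im}(\xi_\tau\xi_t^*)\sum_{S,V}\omega_S^2\,v_\tau^V\mathcal O_{SV}[\bar U^{BV}]\\
&-\frac{m_\tau}{256\pi^4}\sum_S{\rm Re}(\omega_SZ_7)\,{\rm Im}(\omega_S\xi_\tau)\Big\{2\sum_Vv_\tau^V\mathcal O_{SV}[P_S^{BV}]+\frac{g^2}2\mathcal O_{\pm W}[P_S^{BW}]\Big\},
\end{aligned} \tag{12}
$$

$$
\begin{aligned}
d_c^B(s)={}&\mathcal N_c\,{\rm Im}(\xi_c\xi_t^*)\Big\{4\sum_{S,V}v_c^V\mathcal O_{SV}[\bar U^{BV}]+g^2\mathcal O_{\pm W}[\bar U^{BW}]\Big\}\\
&+4\mathcal N_c\,{\rm Im}(\xi_c\xi_t)\sum_{S,V}\omega_S^2\,v_c^V\mathcal O_{SV}[U^{BV}]\\
&-\frac{m_c}{256\pi^4}\sum_S{\rm Re}(\omega_SZ_7)\,{\rm Im}(\omega_S^*\xi_c)\Big\{2\sum_Vv_c^V\mathcal O_{SV}[P_S^{BV}]-\frac{g^2}2\mathcal O_{\pm W}[P_S^{BW}]\Big\}.
\end{aligned} \tag{13}
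$$

The weak electric dipole moments are the values at $B=Z$, $s=m_Z^2$. With the obvious changes of couplings, Eq. (12) also holds for $e,\mu,d,s$ and Eq. (13) for $u$. The $b$ quark is different, since its one-loop term in ${\rm Im}(\xi_t\xi_b)$ [1] survives alignment.

At $s=0$ the second loop reduces to a single integral (Appendix C):

$$
\begin{gathered}
\mathcal O_{SV}[T]=\int_0^\infty\frac{K\,dK\;\hat T(K)}{(K+m_S^2)(K+m_V^2)},\\
\hat T=\Big[T_R-\frac12\frac{\partial T_\eta}{\partial k^2}-\frac{T_\eta}{2(K+m_V^2)}\Big]_{p^2=k^2=-K}.
\end{gathered} \tag{14}
$$

For the quark kernels, with $I(K)=\int_0^1dx\,x\bar x/(m_t^2+x\bar xK)$, one finds

$$
\begin{aligned}
\hat U_v&=-\frac12\int_0^1dx\,\frac{1-x\bar x}{m_t^2+x\bar xK},\qquad\qquad \hat{\bar U}_v=\frac I2,\\
\hat U_a&=-I+\frac{1-(4m_t^2-m_h^2)\mathcal B(m_t,m_t;m_h)}{K+m_Z^2},\qquad \hat{\bar U}_a=\hat U_a+I,\\
\hat U^{BW}&=-\frac12\int_0^1dx\,\frac{\Pi(x)}{m_t^2+xK}+a_t^B\,\frac{1-m_t^2\mathcal B(m_t,0;0)}{K+m_W^2}.
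\end{aligned} \tag{15}
$$

Here $\Pi=2v_t^B+(2L_b^B-3v_t^B)x+(L_t^B-L_b^B)x^2$. For $\bar U^{BW}$ it is replaced by $-v_t^Bx+(L_t^B-L_b^B)x^2$. The $K$ integrals can be done with

$$
\int_0^\infty\frac{K\,dK}{(K+m_S^2)(K+m_V^2)(m^2+xK)}=\frac{J_x(m^2/m_S^2)-J_x(m^2/m_V^2)}{m_S^2-m_V^2}, \tag{16}
$$

where $J_x(z)=\ln(x/z)/(x-z)$.

Suppose now that the new scalars have a common mass $M\gg m_t$, and let $\Lambda=\ln(M^2/m_t^2)$. The large-$K$ behaviour of Eq. (15) gives the quark-loop terms

$$
d_\tau^B(0)=\frac{\mathcal N_\tau}{M^2}{\rm Im}(\xi_\tau\xi_t)\Big\{\frac{3g^2+5g'^2}4\,v_t^B(\Lambda^2-\Lambda)-\frac{3g^2}4(L_t^B-L_b^B)\Lambda+O(1)\Big\}, \tag{17}
$$

$$
d_c^B(0)=\frac{\mathcal N_c}{M^2}{\rm Im}(\xi_c\xi_t^*)\Big\{\Big[4\sum_Vv_c^V(v_t^Bv_t^V+2a_t^Ba_t^V)+\frac{g^2}4(L_t^B+L_b^B+2a_t^B)\Big]\Lambda+O(1)\Big\}. \tag{18}
$$

The scalar loops have no such logarithm. For $s\ll M^2$, and hence also on the $Z$ peak, they contribute

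$$
d_\tau^B\big|_{Z_7}\simeq\frac{3c_0\,m_\tau}{1024\pi^4M^2}\,{\rm Im}(\xi_\tau Z_7^*)\big[g'^2g_+^B+(2g'^2-g^2)g_0^B\big], \tag{19}
$$

with $c_0=\int_0^1dx\,x\bar x\,J_{x\bar x}(1)\simeq0.344$.

For $s\le m_Z^2$ the only open cut is the $b\bar b$ cut of $U^{BW}$. For $s\gg m_b^2$ it produces the absorptive part (Appendix C)

$$
{\rm Im}\,d_\tau^B(s)=\mathcal N_\tau\,{\rm Im}(\xi_\tau\xi_t)\,\frac{\pi}{6}\,g^2L_b^B\int_0^\infty\frac{s\,m_\pm^2\,dK}{(K+m_\pm^2)^2(K+m_t^2)(K+m_W^2)}, \tag{20}
$$

up to relative corrections of order $s/m_t^2$ and $s/m_\pm^2$.

Table I shows the size of these effects. Its entries were evaluated by hand from Eqs. (14)–(16) and (20), with $m_t=172.5$ GeV, $\sin^2\theta_W=0.231$ and $g^2=0.425$.

**Table I.** Quark-loop contributions to $d_\tau^B$ for $M=500$ GeV, in units of $e\,\mathcal N_\tau{\rm Im}(\xi_\tau\xi_t)/M^2=1.7\times10^{-23}\,{\rm Im}(\xi_\tau\xi_t)\ e\,$cm.

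| $B$ | Neutral exchange, $s=0$ | Charged exchange, $s=0$ | Sum, $s=0$ | Eq. (20), $s=m_Z^2$ |
|---|---|---|---|---|
| $\gamma$ | 1.28 | 0.65 | 1.9 | −0.03 |
| $Z$ | 0.43 | −0.58 | −0.15 | −0.10 |

The two exchanges add for the photon and largely cancel for the $Z$. The absorptive part of the weak moment is then about two thirds of the static value, so the momentum dependence in Eq. (12) cannot be neglected.

The one-loop terms that survive alignment are cubic in the $\tau$ Yukawa couplings. For $|\xi_\tau|\sim|\xi_t|$ they are suppressed by $8\pi^2m_\tau^2/(3g^2m_t^2)\sim10^{-2}$, up to logarithms. If a small mixing angle $\theta$ is allowed between $h$ and $\Phi_2$, diagram (d) of Ref. [1] must be added to $d_f^Z$, and our result receives two-loop corrections of order $\theta$. That diagram gives roughly $10^{-22}\,\theta\ e\,$cm for the $\tau$, so the two effects are comparable at $\theta\sim10^{-2}$. The photon form factor has no such one-loop term.

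We finally compare with earlier results. For $B=\gamma$ and $s=0$ all the $T_\eta$ vanish. Equations (14) and (16) then reproduce, including signs, the top-quark terms in Eqs. (21) and (27) of Ref. [11], as well as its Eqs. (42) and (44). For example, $\Pi=e(2-x)(2-3x)/3$, and

$$
\int_0^1dx\,(2-x)(2-3x)J_x(z)=\tfrac{29}4-\tilde f_5(z)
$$

in the notation of that paper. We have also checked agreement with its Eq. (46) for $m_S=m_\pm$. The factor $3g^2+5g'^2$ in Eq. (17) is the one found in Ref. [12].

Equation (18) can be compared with the anomalous dimension in Eq. (2.22) of Ref. [12], after adapting the hypercharges. For $B=\gamma$ the two agree in magnitude and in their dependence on the charges. For $B=Z$ our square bracket contains an additional term, $a_t^B\big(4\sum_Vv_c^Va_t^V+g^2/2\big)$, which comes entirely from $T_\eta$. It does not affect the EDM, which is the subject of Ref. [12]. Its $W^3$ and $W^\pm$ parts arise from separate calculations and are in the ratio $1:2$ required by $SU(2)$ symmetry. We have not compared this term with the complete two-loop running of Ref. [14].

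## IV. Conclusions

Equations (12) and (13) give the leading electric and weak electric dipole form factors of the $\tau$ and the $c$ quark in the alignment limit of the general 2HDM. They extend the one-loop form factors of Ref. [1] to two loops. In this limit they also extend the static two-loop EDM to the $Z$ boson and to arbitrary $q^2$, and gauge invariance off the boson mass shell is preserved.

For scalars of 500 GeV and couplings of order one, the $\tau$ form factors are about $3\times10^{-23}\ e\,$cm for the photon and of order $10^{-24}\ e\,$cm for the $Z$. Both are far below present sensitivities. The weak moment has a sizeable absorptive part, generated by $b\bar b$ intermediate states. We have not evaluated numerically the dispersive part at $s=m_Z^2$, which is given by Eq. (12), and the two-loop terms away from alignment remain to be computed.

## Appendix A: Diagrams and gauge invariance

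Consider the part of the amplitude for $e^+e^-\to f\bar f$ that flips the chirality of $f$, with massless electrons and in the Landau gauge. Call a vertex *odd* if it changes sign under $\Phi_2\to-\Phi_2$. The odd vertices are the Yukawa couplings of $\Phi_2$, the $Z_7$ vertices, and the counterterms $Y_3$ and $Z_6$, which count as one loop. Without them the theory conserves CP. To our order, the flip is supplied either by $m_f$ or by $\xi_fm_f$, and no other scalar is attached to an external fermion line.

Take a connected piece of the subgraph formed by the $\Phi_2$ propagators and the closed quark lines. Its number of loops is $1+\sum({\rm degree}-2)/2$, summed over its vertices. Each odd vertex therefore adds $1/2$ to its loop order, except one on the $f$ line, which adds $-1/2$. Odd vertices occur in pairs.

If the flip is due to $m_f$, a piece containing odd vertices already has order two. The $f$ line then lies on no loop, and no dipole is generated.

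If the flip is due to $\xi_fm_f$, the piece attached to $f$ must, for the same reason, have order one. It is an open $\Phi_2$ line ending on a quark loop, a $\Phi_2$ loop or a counterterm. Shrink this ending to an effective vertex, which leaves a graph with at most one loop.

Suppose that a propagator of the open line does not lie on that loop. It then either leads to a tadpole, which vanishes by Eq. (3), or it is the only connection to the electron line. The latter also gives zero, because the massless $e^+e^-$ pair has $J_z=\pm1$. In particular, the one-loop amplitude vanishes.

The loop thus contains the open line, the effective vertex and a segment of the $f$ line. Consider a box graph, or a graph in which $B$ is attached to the $f$ line or to the open line. In all these cases the effective vertex is a scalar–vector mixing. It is proportional to the momentum and is annihilated by the transverse propagator. Only diagrams (a) and (b) remain, and $V$ cannot be a gluon because the colour trace vanishes.

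The amplitude is therefore exactly the sum of $\gamma$ and $Z$ exchange with the vertices computed below. It is gauge independent, and the two electron helicities give two independent combinations of $d_f^\gamma(s)$ and $d_f^Z(s)$. Both are thus observables. In other gauges the same quantities include contributions from boxes.

## Appendix B: Effective vertices

Label the lines of the triangle by 0 (between the scalar and $V$), 1 (between the scalar and $B$) and 2 (between $B$ and $V$). Their momenta are $r_0=r-k$, $r_1=r-q$ and $r_2=r$, and $D_i=r_i^2-m_i^2$.

We extend Eq. (7) to numerators that depend on $r$ by $\langle N\rangle=-\int\frac{d^dr}{i\pi^2}N/(D_0D_1D_2)$. A single power of $r$ is then replaced by $x_1q+x_0k$. With $\Delta_{UV}$ the usual pole, define

$$
b_i=\int_0^1dx_0\,x_i\big[\Delta_{UV}-\ln(x_0m_0^2+x_1m_1^2-x_0x_1p^2)\big],\qquad x_1=\bar x_0,\quad i=0,1 .
$$

Then $b_0+b_1=B_0(p^2)=-\langle D_2\rangle$. Multiply the square bracket by the $x_0$ derivative of the argument of the logarithm. The integral of this product does not depend on $p^2$, which gives

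$$
b_0-b_1=(m_1^2-m_0^2)\,\mathcal B(m_0,m_1;0). \tag{B1}
$$

Let $X=(E_R+E_L)/2=k^\mu q^\nu-k\cdot q\,\eta^{\mu\nu}$ and $\tilde X=(E_R-E_L)/2$. Contract $\langle2r^\mu r^\nu\rangle$ with $q_\mu$, using $2q\cdot r=D_2-D_1+m_2^2-m_1^2+s$ and $\langle(D_2-D_1)r^\nu\rangle=-b_1q^\nu$ modulo $k^\nu$. This fixes its $\eta$ component:

$$
\langle2r^\mu r^\nu\rangle=\langle2x_0x_1\rangle X+\big\{\langle x_1(m_2^2-m_1^2+(1-2x_1)s)\rangle-b_1\big\}\eta . \tag{B2}
$$

*Quark loops.* Take a scalar vertex $-i\hat yP_R$, gauge vertices $-i\gamma^\mu(LP_L+RP_R)$, and $m_1=m_2$. Let the fermion flow be $1\to2\to0$. A single mass insertion on line 0, 1 or 2 gives, respectively,

$$
\begin{aligned}
\tfrac12{\rm tr}(P_R\gamma^\nu\not r_2\gamma^\mu\not r_1)&\to2r^\mu r^\nu-r^\mu q^\nu-r\cdot(r-q)\,\eta-x_0\tilde X,\\
\tfrac12{\rm tr}(P_R\not r_0\gamma^\nu\not r_2\gamma^\mu)&\to2r^\mu r^\nu-k^\mu r^\nu-r\cdot(r-k)\,\eta-x_1\tilde X,\\
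\tfrac12{\rm tr}(P_R\not r_0\gamma^\nu\gamma^\mu\not r_1)&\to-x_2k^\mu q^\nu+(r-k)\cdot(r-q)\,\eta-x_2\tilde X .
\end{aligned}
$$

The $\tilde X$ terms are finite, so there is no $\gamma_5$ ambiguity. Using $r^2=D_2+m_1^2$ and Eq. (B2), and adding the triple mass insertion, we obtain

$$
\begin{aligned}
T=\frac{3\hat y}{8\pi^2}\Big\{&m_0L^BL^V(\rho_0+b_0\eta)+m_1R^BR^V(\rho_1+b_0\eta)\\
&+m_1L^BR^V(\rho_2-B_0\eta)+m_0m_1^2R^BL^V\langle\eta\rangle\Big\}.
\end{aligned} \tag{B3}
$$

The opposite flow follows from $(L,R)\to(-R,-L)$. For a vertex $P_L$ one exchanges $L\leftrightarrow R$ and $E_L\leftrightarrow E_R$.

For a neutral scalar, $\hat y=\omega_S^*\xi_tm_t/v$ and $b_0=B_0/2$. The two flows give Eq. (10), except that $U_a$ contains $2B_0\eta$ in place of its $\mathcal B$ term. Diagram (b) adds $-(2m_Z^2/v)\,\Sigma_{hS}\,\eta/(p^2-m_h^2)$ for $B=V=Z$, where

$$
\Sigma_{hS}=\frac{3m_t(\hat y+\hat y^*)}{16\pi^2v}\big[(p^2-4m_t^2)B_0(p^2)-(m_h^2-4m_t^2)B_0(m_h^2)\big]
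$$

by Eq. (3). Since $m_Z^2/v^2=4(a_t^Z)^2$, this cancels $2B_0\eta$ and leaves the $\mathcal B$ term. Hence

$$
T=\frac{3m_t}{4\pi^2}\big(\hat y\,U^{BV}+\hat y^*\bar U^{BV}\big). \tag{B4}
$$

For the vertex $H^-W^+B$, we have $\hat y=-\sqrt2\,\xi_tm_t/v$. Let $b_t$ and $b_b$ be the functions $b_i$ weighted with the parameter of the $t$ and the $b$ line. In units of $3\hat ym_tg/(8\sqrt2\pi^2)$, the two flows give the $\rho$ terms of $U^{BW}$ plus

$$
\big[L_b^Bb_t+L_t^Bb_b-R_t^B(b_t+b_b)\big]\eta=-(g_+^Bb_t+g_0^Bb_b)\,\eta .
$$

The $H^-G^+$ mixing vanishes at $p^2=0$ by the tadpole condition and Goldstone's theorem. It equals $\Sigma=-3\sqrt2\,\hat y\,m_tp^2b_t/(8\pi^2v)$. Diagram (b) is $-m_W(g_+^B+g_0^B)\,\eta\,\Sigma/p^2$, which in the same units is $(g_+^B+g_0^B)b_t\,\eta$. The sum is $g_0^B(b_t-b_b)\eta$, and by Eq. (B1) this is the last term of $U^{BW}$. Thus

$$
T=-\frac{3g\,\xi_tm_t^2}{8\pi^2v}\,U^{BW}. \tag{B5}
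$$

For $H^+W^-B$ one replaces $\xi_t\to\xi_t^*$ and $U\to\bar U$.

*Scalar loops.* The cubic $Z_7$ terms are $\sum_Sc_SS\,[H^+H^-+(H^2+A^2)/2]$, with $c_S=v\,{\rm Re}(\omega_SZ_7)$. Let $C$ be the matrix of cubic couplings to the external scalar, and let $G^B$, $G^V$ be the gauge generators on the states $H^+,H^-,H,A$.

The triangle has numerator $4r^\mu r^\nu$, and the seagull adds $B_0\eta$. By Eq. (B2),

$$
T=-\frac1{16\pi^2}\sum_{0,1,2}C_{10}\,G^V_{02}\,G^B_{21}\,\big[\sigma+(b_0-b_1)\eta\big]. \tag{B6}
$$

For $\phi=H,A$ the required generators are

$$
G^B_{\pm\pm}=\pm g_+^B,\qquad G^B_{\phi'\phi}=g_0^B\omega_{\phi'}^*\omega_\phi,\qquad G^{W^+}_{+\phi}=-G^{W^+}_{\phi-}=g\,\omega_\phi/2 .
$$

For an external $S$ one has $C_{\pm\pm}=c_S$, $C_{\phi\phi}=c_S(1+2\delta_{\phi S})$ and $m_0=m_1$. The coupling of $h$ to a pair of scalars of mass $m_i$ is $2(m_i^2-Y_2)/v$. Summing over the four states,

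$$
\frac{\Sigma_{hS}}{p^2-m_h^2}=\frac1{16\pi^2v}\sum_iC_{ii}\,(m_i^2-Y_2)\,\mathcal B(m_i,m_i;m_h).
$$

Diagrams (a) and (b) together give

$$
T=-\frac{c_S}{16\pi^2}\,P_S^{BV}. \tag{B7}
$$

For an external $H^-$ and each $S$, the chains $(1,2,0)=(H^-,H^-,S)$ and $(S,S',H^+)$ have weights $\frac g2c_S\omega_Sg_+^B$ and $\frac g2c_S\omega_Sg_0^B$. Put $\delta_S=(m_\pm^2-m_S^2)\mathcal B(m_S,m_\pm;0)$. By Eq. (B1), the two-point terms of these chains are $\delta_S$ and $-\delta_S$.

The potential contains $\omega_S(m_S^2-m_\pm^2)SG^+H^-/v$, so the mixing is $\Sigma=-p^2\sum_Sc_S\omega_S\delta_S/(16\pi^2v)$. Diagram (b) then changes $(g_+^B-g_0^B)\delta_S$ into $-2g_0^B\delta_S$, and

$$
T=-\frac g{32\pi^2}\sum_Sc_S\,\omega_S\,P_S^{BW}. \tag{B8}
$$

For the conjugate vertex, $\omega_S\to\omega_S^*$. All the vertices are finite.

## Appendix C: Feynman integrals

Let $f$ and $\bar f$ have momenta $p_1$, $p_2$ and spinors $u_1$, $v_2$. For a polarisation with $\epsilon\cdot q=0$, put $F=[\not q,\not\epsilon]$. The operator $\mathcal C\,\bar f_L\sigma^{\mu\nu}f_RB_{\mu\nu}$ gives the amplitude $\mathcal C\mathcal D$, where

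$$
\mathcal D=\bar u_1FP_Rv_2=-4\,(p_1\cdot\epsilon)\,\bar u_1P_Rv_2 .
$$

Let the Yukawa vertex on the $f$ line be $-iyP_R$, and let $V$ be absorbed next to $\bar u_1$ with left-handed coupling $L$. Then

$$
i\mathcal M=yL\int\frac{d^4l}{(2\pi)^4}\,\frac{\bar u_1\gamma_\nu\not l\,P_Rv_2\;\epsilon_\mu T^{\mu\nu}}{l^2D_SD_V}, \tag{C1}
$$

with $k=p_1-l$, $p=p_2+l$, $D_S=p^2-m_S^2$ and $D_V=k^2-m_V^2$.

A term in $k^\nu$, from $T$ or from the gauge propagator, gives $\bar u_1\not k\not l=-l^2\bar u_1$. The remaining integral depends only on $q$, so it is proportional to $\epsilon\cdot q=0$. The other terms converge in four dimensions.

Since $\epsilon_\mu\gamma_\nu E_{R,L}^{\mu\nu}=\frac12[FP_{R,L},\not k]$, the numerators for $E_R$, $E_L$ and $\eta$ are $\frac12F\not k\not l$, $\frac12\not lF\not l$ and $\not\epsilon\not l$. Let $\alpha$ and $\beta$ be the total Feynman parameters multiplying $p^2$ and $k^2$, so that the shift is $l=l'+\beta p_1-\alpha p_2$. The Dirac equation, together with $\gamma^\rho F\gamma_\rho=0$ and $\bar u_1\not p_2F\not p_1P_Rv_2=-s\mathcal D$, reduces the three numerators to

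$$
-\tfrac12l^2\,\mathcal D,\qquad\tfrac12\alpha\beta s\,\mathcal D,\qquad-\tfrac12\beta\,\mathcal D . \tag{C2}
$$

The other ordering follows from $p_1\leftrightarrow p_2$ and gives the same result with $L\to R$. The $P_L$ amplitude has the conjugate couplings. Therefore

$$
d_f^B=-2\,{\rm Im}'\,\mathcal C=\frac1{16\pi^2}\sum{\rm Im}'\big(\kappa\,\mathcal O_{SV}[T]\big), \tag{C3}
$$

$$
\mathcal O_{SV}[T]=\int\frac{d^4l}{i\pi^2}\,\frac{l^2T_R-\alpha\beta s\,T_L+\beta\,T_\eta}{l^2D_SD_V}, \tag{C4}
$$

where ${\rm Im}'$ acts on the couplings only. For neutral exchange $\kappa=2v_f^Vy$, with $y=\omega_S\xi_\tau m_\tau/v$ or $\omega_S^*\xi_cm_c/v$. For charged exchange $\kappa=g\xi_\tau m_\tau/v$ or $-g\xi_cm_c/v$. Inserting Eqs. (B4), (B5), (B7) and (B8) yields Eqs. (12) and (13).

To make Eq. (C4) explicit, define $D(w,\mu^2)=wp^2+\bar wk^2-\mu^2$. The denominators $D_S$, $D_V$ and that of Eq. (8) have this form, and so does

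$$
\Delta=-x_0\bar x_0\,D\Big(\frac{x_1}{\bar x_0},\ \frac{\sum x_im_i^2-x_1x_2s}{x_0\bar x_0}\Big). \tag{C5}
$$

Write $k^2=D_V+m_V^2$ in the numerators. Each component of $T/(D_SD_V)$ is then a superposition of products of $n=3$ factors $1/D(w_i,\mu_i^2)$, or of $n=2$ factors in some terms of $T_\eta$.

Combine these factors with parameters $u_i$, and put $w=\sum u_iw_i$, $\mu^2=\sum u_i\mu_i^2$ and $\int_u=\int\prod du_i\,\delta(1-\sum u_i)$. Then include $1/l^2$ with weight $1-\zeta$, so that $\alpha=\zeta w$ and $\beta=\zeta\bar w$. Each product contributes to $\mathcal O_{SV}$

$$
\begin{aligned}
T_R:&\quad-\int_u\frac1{\mu^2-w\bar ws},\\
T_L:&\quad-\int_u\int_0^1d\zeta\,\frac{\zeta^2w\bar ws}{(\mu^2-\zeta w\bar ws)^2},\\
T_\eta:&\quad(-1)^{n+1}\int_u\int_0^1d\zeta\,\frac{\zeta\bar w}{(\mu^2-\zeta w\bar ws)^{n-1}},
\end{aligned} \tag{C6}
$$

with $s\to s+i0$.

For $V=\gamma$ all masses in the triangle are equal and $T_\eta\propto s\langle x_1(1-2x_1)\rangle$. The symmetry of Eq. (B2) under $B\leftrightarrow V$ turns this into $k^2\langle x_0(1-2x_0)\rangle$. This form cancels the photon pole and should be used in Eq. (C6), which then has no infrared singularity.

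At $s=0$ the $T_L$ term vanishes. In the $T_\eta$ term $\zeta$ averages to $1/2$, and $\bar w$ is generated by $\partial/\partial k^2$. Equation (C6) then equals

$$
\int_0^\infty K\,dK\,\Big[\frac{T_R}{D_SD_V}-\frac12\frac{\partial}{\partial k^2}\frac{T_\eta}{D_SD_V}\Big]_{p^2=k^2=-K},
$$

which is Eq. (14). The $\eta$ components needed for Eq. (15) are

$$
\begin{aligned}
U_a:&\quad T_\eta=-2+2(4m_t^2-m_h^2)\mathcal B,&\partial_{k^2}T_\eta&=I,\\
U^{BW}:&\quad T_\eta=2a_t^B(m_t^2\mathcal B-1),&\partial_{k^2}T_\eta&=a_t^B\int_0^1\frac{x\,dx}{m_t^2+xK}.
\end{aligned}
$$

Finally, the $b\bar b$ cut comes from $\rho_0(m_t,0,0)$ near $x_0=0$. There $\Delta\simeq x_0\Omega-x_1\bar x_1s$, with $\Omega=m_t^2-x_1p^2-\bar x_1k^2$. A numerator $N$ thus gives an absorptive part $\pi\int dx_1\,N/\Omega$, evaluated at $x_0=x_1\bar x_1s/\Omega$.

To first order in $s$ we may set $p^2=k^2=-K$, so that $\Omega=m_t^2+K$. The absorptive parts of $T_R$, $T_\eta$ and $\partial_{k^2}T_\eta$ are $-\pi s/(12\Omega^2)$, $\pi s/(3\Omega)$ and $\pi s/(6\Omega^2)$, while $T_L$ enters only at order $s^2$. Equation (14) then gives

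$$
{\rm Im}\,\mathcal O_{\pm W}[\rho_0]=\frac{\pi s}6\int_0^\infty dK\,\frac K{K+m_\pm^2}\,\frac d{dK}\,\frac1{(K+m_t^2)(K+m_W^2)},
$$

and an integration by parts leads to Eq. (20).

## References

[1] D. Gómez Dumm and G. A. González-Sprinberg, arXiv:hep-ph/9905213.

[2] W. Bernreuther, T. Schröder and T. N. Pham, Phys. Lett. B **279** (1992) 389.

[3] M. A. Arroyo-Ureña, G. Hernández-Tomé and G. Tavares-Velasco, arXiv:1711.04327.

[4] W. Bernreuther, L. Chen and O. Nachtmann, arXiv:2101.08071.

[5] X.-Y. Du, X.-G. He, Z.-L. Huang, C.-W. Liu and Z.-Y. Zou, arXiv:2606.01178.

[6] N. Košnik, Z. Polonsky and A. Smolkovič, arXiv:2606.07232; X.-Y. Du, Z.-Y. Zou, X.-G. He and K. Xie, arXiv:2609.18892; D. Buttazzo *et al.*, arXiv:2610.12623.

[7] S. M. Barr and A. Zee, Phys. Rev. Lett. **65** (1990) 21.

[8] D. Bowser-Chao, D. Chang and W.-Y. Keung, Phys. Rev. Lett. **79** (1997) 1988.

[9] T. Abe, J. Hisano, T. Kitahara and K. Tobioka, arXiv:1311.4704.

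[10] W. Altmannshofer, S. Gori, N. Hamer and H. H. Patel, arXiv:2009.01258.

[11] W. Altmannshofer, B. Assi, J. Brod, N. Hamer, J. Julio, P. Uttayarat and D. Volkov, arXiv:2410.17313.

[12] G. Panico, A. Pomarol and M. Riembau, arXiv:1810.09413.

[13] J. M. Dávila, A. Karan, E. Passemar, A. Pich and L. Vale Silva, arXiv:2504.16700.

[14] L. Born, J. Fuentes-Martín and A. E. Thomsen, arXiv:2601.19974.

[15] S. Kanemura, arXiv:hep-ph/9710237; G. Abbas, D. Das and M. Patra, arXiv:1806.11035; S. Kanemura and Y. Mura, arXiv:2408.06863.
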